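\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Sub}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\arabic*),leftmargin=5ex}

\title{Semifinite harmonic functions on the subword graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the indecomposable semifinite harmonic functions on the Hasse diagram of the subword order over an arbitrary finite alphabet, in terms of finite harmonic functions, and we determine where each of them is infinite. For two letters this is Safonkin's theorem on the zigzag graph. For more letters the graphs involved need not be multiplicative. We replace the algebra of quasisymmetric functions by a Harnack inequality for numbers of saturated chains.
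\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $A$ be a finite alphabet. The vertices of the \emph{subword graph} $\Sub$ are the words in $A$, and a simple edge leads from $u$ to $v$ when $u$ is obtained from $v$ by deleting one letter. For $A=\{+,-\}$ this is the zigzag graph without its root.

A function $\Sub\to[0,+\infty]$ is \emph{harmonic} if its value at each word is the sum of its values at the words covering it. For two letters, A.~Gnedin and G.~Olshanski \cite{GO} described the finite harmonic functions, P.~Tarrago \cite{Tar} identified the Martin boundary, and N.~Safonkin \cite[Theorem 5.5]{Zig} classified the indecomposable semifinite harmonic functions. We know of no such results for larger alphabets. The papers \cite{CE,Ger} on random words concern a different graph, in which an edge is counted once for each way of deleting a letter.

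Our main result, Theorem \ref{main}, extends Safonkin's classification to every finite alphabet. The support of an indecomposable function is described by a \emph{template}, a product of single letters and of sets $B^*$ with $B\subset A$, such as $\{a,b\}^*\,c\,\{a,b\}^*$. The starred factors are grouped into \emph{components}. The functions with a given support are parametrized, up to a scalar, by a growth frequency and a \emph{finite} indecomposable harmonic function for each component. The set on which such a function is infinite is given by an explicit rule. In particular, $\Sub$ carries no strictly positive indecomposable semifinite harmonic function. For two letters the support decides whether a function is finite or semifinite. For three letters it does not, see Example \ref{ex2}.

Like \cite{Zig}, we use A.~Wassermann's method of restriction to an ideal \cite{Was,Saf}. The decisive step of that method is to show that certain graphs carry no strictly positive indecomposable semifinite functions, and in \cite{Zig} it comes from multiplication of quasisymmetric functions. We obtain it instead from the ergodic method and Theorem \ref{harnack}. That theorem says that the number of saturated chains below a long word depends on the two ends of the word, up to a bounded factor, as a product.

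We do not describe the finite harmonic functions on the components. They are known from \cite{GO} when the component is $B^*$ with $|B|\le2$, and for templates built from such components our classification is fully explicit. For other components, such as $\{a,b,c\}^*$ or $\{a,b\}^*\{b,c\}^*$, we prove that strictly positive indecomposable finite functions exist, but their parametrization remains open.

\subsection{Organization of the paper}
Section \ref{graph} is about counting paths in $\Sub$. Section \ref{general} collects the general results that we quote. Templates are introduced in Section \ref{coideals}, and the Harnack inequality is proved in Section \ref{sec-harnack}. The main theorem is stated and proved in Section \ref{sec-main}.

\section{The subword graph}\label{graph}

We write $\dim(u,v)$ for the number of paths from $u$ to $v$, and $\dim v=\dim(\varnothing,v)$. A \emph{run} of a word is a maximal string of equal consecutive letters. Deleting two different positions gives the same word exactly when they lie in one run. So a path is described uniquely by going down and always deleting the last letter of a run. Conventions of this kind go back to \cite{Vie,Bjo}. The letters $C$ and $\gamma$ denote positive constants that depend only on $|A|$ and on the parameters indicated.

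\subsection{Orders of birth}
Let $\$\notin A$ be an end marker, and fix a word $w\in A^*\$$. The first position of a run is called a \emph{head}. For $0\le i<j\le|w|$, the \emph{gap} $(i,j)$ consists of the $n=j-i-1$ positions between $i$ and $j$. Let these positions be born one at a time, $j$ being present from the start. An order of birth is \emph{admissible} if each newborn letter differs from the nearest letter already present on its right. We denote the number of admissible orders by $n!\,Z(i,j)$.

Call a word \emph{proper} if its last run has length one. Admissible orders correspond bijectively to the paths from $w_j$ to $w_{i+1}\ldots w_j$ whose vertices are all proper and end with $w_j$. So $Z(i,j)$ depends only on $v=w_{i+1}\ldots w_j$, and we also write it as $q(v)$. For $u\in A^*$ we put $p(u)=q(u\$)=\dim u/|u|!$.

In an admissible order the letters of a run are born from left to right. If $j$ is a head, then $Z(i,j)>0$: create the runs from right to left. Otherwise $Z(i,j)=0$, unless the gap is empty.

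For $T=\{l_1<\dots<l_m\}\subset(i,j)$ put $w_T=w_{l_1}\ldots w_{l_m}$ and
\[
W(T)=Z(i,l_1)Z(l_1,l_2)\cdots Z(l_m,j).
\]
Let $j$ be a head, choose an admissible order uniformly at random, and let $T_m$ be the set of the first $m$ positions born. An order that begins with $T$ is admissible if and only if its restrictions to $T$ and to the gaps of $T$ are admissible. Hence
\begin{equation}\label{law}
\PP(T_m=T)=\binom nm^{-1}\frac{q(w_Tw_j)\,W(T)}{Z(i,j)}.
\end{equation}
Given $T_m$, the orders on $T_m$ and on its gaps are independent, uniform and admissible, and the next letter \emph{splits} a gap chosen with probability proportional to its size. In the same way, for $w\in A^N$ and the gap $(0,N+1)$ of $w\$$,
\begin{equation}\label{dim}
\dim(v,w)=(N-|v|)!\sum_{T\colon w_T=v}W(T).
\end{equation}
Sorting the orders by their first letter gives
\begin{equation}\label{first}
\sum_{i<l<j,\ w_l\ne w_j}Z(i,l)Z(l,j)=nZ(i,j).
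\end{equation}

\begin{lemma}\label{local}
Let $j$ be a head and $n=j-i-1\ge1$.
\begin{enumerate}
\item $\sum_{i<l<j}Z(i,l)Z(l,j)\le2nZ(i,j)$. Hence $\sum_{|T|=m}W(T)\le(2n)^mZ(i,j)$.
\item If the first run of $w_{i+1}\ldots w_{j-1}$ has length $r$, then
\[
Z(i+1,j)/Z(i,j)\le r(r+1)^{1/r}\le\min\{2r,\ r+2\log(r+1)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $a=w_j$. The terms with $w_l=a$, multiplied by $(n-1)!$, count the orders that are admissible except that the first letter born is $a$. Since $j$ is a head, such an order is described by a path
\[
u_0aa,\ \ldots,\ u_daa,\ u_daba,\ \ldots
\]
in which $u_0=\varnothing$, $b\ne a$, and none of $u_0,\dots,u_d$ ends with $a$. Replace the vertices before $u_daba$ by $a,u_0ba,\dots,u_dba$. We get a path of proper words ending with $a$. It determines the original path, because $u_daba$ is its first vertex that ends with $aba$. So these terms add up to at most $nZ(i,j)$, and \eqref{first} accounts for the others. For the second claim, sum over $l_m,l_{m-1},\dots,l_1$ in this order.

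2) Let $a=w_{i+1}$ and $h=i+r+1$. Give the positions of $(i+r,j)$ independent uniform birth times in $[0,1]$, conditioned to be admissible. Let $\lambda$ be the total time during which the leftmost present letter of $w_h\ldots w_j$ is not $a$. Then
\[
Z(i+r-d,j)=Z(i+r,j)\,\EE\lambda^d/d!,\qquad 0\le d\le r.
\]
If $h=j$, then $\lambda=1$. Otherwise, given the other times, the time $\tau_h$ of $h$ is uniform on the set $E$ of moments at which the leftmost present letter of $w_{h+1}\ldots w_j$ is not $w_h$. As $a\ne w_h$, we have $1-\lambda\le|E\cap[0,\tau_h]|$, and the right side is uniform on $[0,|E|]$. Thus $\EE\lambda^r\ge1/(r+1)$. By H\"older's inequality, $\EE\lambda^{r-1}\le(\EE\lambda^r)^{1-1/r}\le(r+1)^{1/r}\,\EE\lambda^r$.
\end{proof}

Put $\pi_{ij}(l)=Z(i,l)Z(l,j)/(nZ(i,j))$, so that $\sum_l\pi_{ij}(l)\le2$. If $h\in(i,j)$ is a head, then \eqref{law} and Lemma \ref{local}, applied on both sides of $h$, give
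\begin{equation}\label{early}
\PP(h\in T_m)\le C(m)\,\pi_{ij}(h),\qquad m\le n.
\end{equation}

\subsection{Joining two paths}
Let $(u_d,v_d)$, $d=0,1,\dots$, be a finite path in $\Sub\times\Sub$, so that each step inserts a letter into one of the two words. A step \emph{appends} $a$ if $u_{d+1}=u_da$.

\begin{lemma}\label{join}
\leavevmode
\begin{enumerate}
\item A path in which no step appends the first letter of $v_d$ is determined by its last vertex and the path $(u_dv_d)$ in $\Sub$.
\item Fix letters $a\ne b$ and $\sigma_0\in\{a,b\}$. Put $\sigma_{d+1}=\sigma_d$, unless the step appends $\sigma_d$ and $v_d$ begins with $\sigma_d$; in that case let $\sigma_{d+1}$ be the other one of $a,b$. Then $(u_d\sigma_dv_d)$ is a path in $\Sub$. Together with the last triple $(u_d,\sigma_d,v_d)$ it determines the original path.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The allowed steps back from $(u,v)$ shorten different runs of $uv$.

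2) When $\sigma$ changes, the new word is $u_d\sigma_d\sigma_{d+1}v_d$, so we have a path. A step back from $(u,\sigma,v)$ either shortens a run of $u$ or $v$ and keeps $\sigma$, or undoes a change of $\sigma$. If $u$ ends and $v$ begins with $\sigma$, a step of the first kind cannot shorten the last run of $u$. A step of the second kind requires that $u$ ends and $v$ begins with the other letter, and it deletes the one-letter run $\sigma$. Again, different steps shorten different runs of $u\sigma v$.
\end{proof}

Let $v$ be proper, with last letter $y$. There are $(|u|+|v|-1)!\,p(u)q(v)$ paths from $(\varnothing,y)$ to $(u,v)$ whose second coordinates are proper and end with $y$. If we take $\sigma_0\ne y$, all the words $u_d\sigma_dv_d$ are proper. So for any letters $a\ne b$,
\begin{equation}\label{glue}
q(uav)+q(ubv)\ge\frac{p(u)q(v)}{|u|+|v|}.
\end{equation}

\section{Branching graphs and semifinite harmonic functions}\label{general}

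We use the terminology of \cite{Saf,Zig}. An \emph{ideal} of a graded graph is a set of vertices closed upwards, and a \emph{coideal} is a set closed downwards. A graph or a coideal is \emph{primitive} if any two of its vertices have an upper bound in it. A harmonic function $\varphi$ is \emph{semifinite} if it takes the value $+\infty$ and, for every vertex $y$,
\[
\varphi(y)=\lim_{N\to\infty}\sum_{|v|=N,\ \varphi(v)<\infty}\dim(y,v)\varphi(v);
\]
see \cite[Proposition 3.7]{Saf}. We call $\varphi$ \emph{indecomposable} if it is non-zero, finite or semifinite, and every finite or semifinite harmonic function $\varphi'\le\varphi$ is proportional to $\varphi$ on the set $\{\varphi<\infty\}$.

\begin{theorem}[{\cite{Was}, \cite[Theorem 3.14, Proposition 3.16]{Saf}}]\label{ext}
The support of an indecomposable function is an infinite primitive coideal. If $I$ is a non-empty ideal of a primitive graded graph $\Ga$, then restriction is a bijection between the strictly positive indecomposable functions on $\Ga$ and on $I$. Its inverse is given by
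\begin{equation}\label{extension}
\varphi(y)=\lim_{N\to\infty}\sum_{v\in I,\ |v|=N}\dim(y,v)\varphi(v).
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{NS}}]\label{product}
The strictly positive indecomposable functions on a direct product $\Ga_1\times\dots\times\Ga_s$ of primitive graded graphs are the functions $\prod_jx_j^{|v_j|}\psi_j(v_j)$, where $x_j>0$, $\sum x_j=1$, and $\psi_j$ is strictly positive and indecomposable on $\Ga_j$. The $x_j$ are unique, and the $\psi_j$ are unique up to scalars.
\end{theorem}

A finite harmonic function $\psi$ on a branching graph with $\psi(\varnothing)=1$ defines a random path $(w^{(N)})$, which begins with a given path to $v$ with probability $\psi(v)$. Every such $\psi$ is a mixture of indecomposable ones. If $\psi$ is indecomposable, then tail events have probability $0$ or $1$, and by the Vershik--Kerov ergodic theorem \cite{VK,Ker}, almost surely
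\begin{equation}\label{ergodic}
\dim(v,w^{(N)})/\dim w^{(N)}\to\psi(v)\quad\text{for all }v.
\end{equation}
If $\psi$ is also strictly positive, the path therefore eventually lies above any given vertex.

Finally, let $\varphi$ and $I$ be as in \eqref{extension}, and suppose that $\dim(v,w^{(N)})/D_N\to\varphi(v)$ for all $v\in I$, for some vertices $w^{(N)}$ and numbers $D_N$. Counting only the paths that meet $I$ at a fixed level, we get
\begin{equation}\label{fatou}
\varphi(y)\le\liminf_{N\to\infty}\dim(y,w^{(N)})/D_N\quad\text{for all }y\in\Ga.
\end{equation}

\section{Coideals of the subword graph}\label{coideals}

An \emph{infinite atom} is a set $B^*$ with $\varnothing\ne B\subset A$. A \emph{finite atom} is a set $[c]=\{\varnothing,c\}$ with $c\in A$.

\begin{definition}
A \emph{template} is a sequence of atoms $t=e_1\ldots e_k$, at least one of them infinite, in which no atom is contained in an adjacent infinite atom. We write $\Sub(t)$ for the set of words $v^1\ldots v^k$ with $v^i\in e_i$. A \emph{component} of $t$ is a maximal string of consecutive infinite atoms in which the alphabets of neighbours intersect.
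\end{definition}

The infinite primitive coideals of $\Sub$ are exactly the sets $\Sub(t)$, and $t$ is determined by $\Sub(t)$. This is the classical description of directed sets of words closed under taking subwords \cite{Jul,GHKNS}.

Let $\Sub(t\setminus i)$ be the product of all atoms but $e_i$. By uniqueness it is smaller than $\Sub(t)$. Since $\Sub(t)$ is primitive,
\[
I(t)=\Sub(t)\setminus\bigcup_{i=1}^k\Sub(t\setminus i)
\]
is a non-empty ideal of $\Sub(t)$. Write $t=z_0t_1z_1\ldots t_sz_s$, where the $t_j$ are the components and the $z_j$ are the words, possibly empty, spelled by the finite atoms. Put $\Pi(t)=\Sub(t_1)\times\dots\times\Sub(t_s)$. The \emph{word} of a vertex $\mathbf v=(v_1,\dots,v_s)$ of $\Pi(t)$ is $z_0v_1z_1\ldots v_sz_s$.

\begin{lemma}\label{embed}
Every $v\in I(t)$ is the word of a unique vertex $\mathbf v\in\Pi(t)$. The map $v\mapsto\mathbf v$ is an isomorphism of the graph $I(t)$ onto an ideal of $\Pi(t)$.
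\end{lemma}

\begin{proof}
Take two factorizations of $v$ along the atoms, in which the $i$-th factor ends at position $h_i$ and $h'_i$ respectively. If $h'_i\le h_{i-1}$, then $v\in\Sub(t\setminus i)$. So $h_{i-1}<h'_i$, and likewise $h'_{i-1}<h_i$. In particular no factor is empty, and $\mathbf v$ exists. If $h_i<h'_i$, then $h'_{i-1}<h_i<h'_i<h_{i+1}$. Hence $e_i$ and $e_{i+1}$ are infinite and both contain the letter at position $h_i+1$, so they lie in one component. This proves uniqueness.

If $\mathbf v'$ covers $\mathbf v$, then its word covers $v$ and so lies in $I(t)$. Conversely, let $v'$ cover $v\in I(t)$. Deleting the extra letter from a factorization of $v'$ gives a factorization of $v$, which has no empty factor. So this letter belongs to a component, and $\mathbf v'$ covers $\mathbf v$.
\end{proof}

\section{A Harnack inequality}\label{sec-harnack}

A \emph{frame} is a word with positions $i,i'\le h<j,j'$ such that $h,j,j'$ are heads. Put
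\[
N=\max(j,j')-\min(i,i'),\qquad h^*=\min(j,j'),\qquad
\kappa=\frac{Z(i,j')Z(i',j)}{Z(i,j)Z(i',j')}.
\]
We call $N$ the size of the frame, and say that the frame is \emph{$\eps$-wide} if $h^*-h\ge\eps N$.

\begin{theorem}\label{harnack}
For every $\eps>0$ there is $\gamma(\eps)>0$ such that $\kappa\ge\gamma(\eps)$ for all $\eps$-wide frames.
\end{theorem}

The proof follows the energy--entropy pattern known from one-dimensional spin chains \cite{Tho,SS}. If $\kappa$ is small, the random orders in $(i,j)$ and $(i',j')$ begin with different positions. We then switch from one order to the other at a random point, and show that the number of possible switching points outweighs the cost of a switch.

\subsection{Where the first letters are born}

\begin{lemma}\label{hit}
For every $\eta\in(0,1)$ there is $m$ with the following property. Let $i<h<h'\le j$, where $h,h',j$ are heads and $h'-h\ge\eta n$, $n=j-i-1$. Then, with probability at least $1-\eta$, one of the first $m$ letters born in $(i,j)$ lies in $H=[h,h')$.
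\end{lemma}

\begin{proof}
We may assume that $n$ is large. Until $H$ is hit, follow the gap $G=(i',j')$ that contains it. Its size $n'$ lies between $\eta n$ and $n$. Call a split of $G$ at the position $i'+1\notin H$ \emph{trivial}. By Lemma \ref{local}(2), its probability is at most
\[
\frac{n'-|H|+2\log(n+1)}{n'}\le1-\frac\eta2 .
\]
So for some $d=d(\eta)$, with probability at least $3/4$, the next $d$ splits of $G$ include a hit or three non-trivial splits. Non-trivial splits outside $H$ occur at heads.

Suppose that these $d$ splits form a set $T$, miss $H$, include three heads, and shorten $G$ by at most $\delta n$. Two of the heads lie on the same side of $H$. Hence $T\cup\{i',j'\}$ contains consecutive points $l^-<l<l^+$ with $l^+$ a head and $l^+-l^-\le\delta n$. A given sequence of $d$ splits has probability at most $(\eta n)^{-d}W(T)/Z(i',j')$. Sum first over $l$ and then over the other points, using Lemma \ref{local}(1). We find that the event in question has probability at most $d\cdot d!\,(2/\eta)^d\delta$, which is less than $1/4$ for a suitable $\delta=\delta(\eta)$.

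Thus each series of $d$ splits, with conditional probability at least $1/2$, hits $H$ or shortens $G$ by $\delta n$. The latter can happen at most $1/\delta$ times. It remains to note that each newborn letter falls into $G$ with conditional probability at least $\eta$.
\end{proof}

Now give the positions of $(i,j)$ independent exponential birth times of mean $1$, conditioned to be admissible. A gap of size $n$ is then split at rate $n$, and different gaps evolve independently. By \eqref{law}, the set $T$ of positions born by time $\tau$ has probability proportional to
\begin{equation}\label{Q}
Q_{ij}(T)=\theta^{|T|}q(w_Tw_j)W(T),\quad \theta=e^\tau-1,\qquad\text{and}\qquad\sum_TQ_{ij}(T)=e^{\tau(j-i-1)}Z(i,j).
\end{equation}

Given a frame, let $K$ be the middle third of the real interval $[h,h^*]$, and let $\xi$ be an independent uniform point of $K$. Let $T_<$ and $T_>$ be the parts of $T$ to the left and to the right of $\xi$, and let $(l^-,l^+)$ be the gap of $T$ containing $\xi$. Put $u=w_{T_<}$ and $v=w_{T_>}w_j$.

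\begin{lemma}\label{marked}
There is a constant $C_0$, depending only on $|A|$, with the following property. Given $\eps,\La>0$, for every large $M$ there is $\eta>0$ such that, if the frame is $\eps$-wide, all runs in $[h,h^*)$ are shorter than $\eta N$, and $\tau=M/N$, then with probability at least $0.9$
\begin{enumerate}[label=(\alph*)]
\item $\xi-l^-$ and $l^+-\xi$ lie between $1/(C_0\tau)$ and $C_0/\tau$;
\item $p(u)q(v)\ge\La\,q(uv)$;
\item $|T|\le2M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the current gap containing $\xi$ \emph{marked}. ``Likely'' will mean ``with probability as close to $1$ as we wish''. Since $|T|$ is binomial with mean at most $M$, (c) is likely.

By Lemma \ref{hit}, a number of first letters that depends only on $\eps$ is likely to hit all parts of a fine subdivision of $K$. So the marked gap $G_0$ left by these letters is likely to lie in $K$ and to be longer than a small multiple of $N$. For large $M$ it is also likely to appear before time $\tau/2$ and to be longer than $1/\tau$. We condition on such a $G_0$. From then on, given the past and the marked gap, $\xi$ is uniform in that gap.

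In an \emph{$R$-round} we wait until the gap $G$ that is marked at its start has received $m(R)$ letters. By Lemma \ref{hit} we can choose $m(R)$, depending only on $R$, so that with probability at least $1/2$ these letters hit each of the $R$ equal parts of $G$. This holds for all gaps longer than any fixed multiple of $N$, once $\eta$ is small. The mean duration of the round is at most $2m(R)/|G|$.

(a) A $3$-round shortens the marked gap by the factor $2/3$ with probability at least $1/2$. Summing a geometric series, we see that the mean time needed to bring its length below $C_0/\tau$ is at most $C\tau/C_0$. So the upper bounds fail with probability at most $2C/C_0$. At time $\tau$ the mean number of letters in $G_0$ is at most $\tau|G_0|$, so the lower bounds fail with probability at most $4/C_0$. Neither estimate involves $\eps$ or $\La$, and we fix $C_0$ so that both are below $0.01$.

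(b) Consider an $R$-round with $R=2|A|+1$. If all parts are hit, then two of the odd-numbered parts contain equal letters, at positions $l<l'$ with $l'-l\ge|G|/R$. Some admissible order of the $m(R)$ letters passes through a moment at which $l$ and $l'$ are present and all present letters between them equal $w_l$. Indeed, going backwards we may first delete the other letters between $l$ and $l'$, and the word stays proper. Given the set of these $m(R)$ letters, this order has probability at least $1/m(R)!$. So with probability at least $1/(2R\,m(R)!)$, during the round $\xi$ lies in a gap whose ends were born in this round and carry equal letters.

Let $\nu$ be the number of gaps that have been marked by time $\tau$ and whose ends lie in $T$ and carry equal letters. Run a number of rounds that is large in terms of $\La$. During these rounds the marked gap is likely to stay longer than a small multiple of $N$, so for large $M$ they are likely to end before time $\tau$. Thus $\nu\ge2\La$ is likely, and therefore so is $\EE(\nu\mid T,\xi)\ge\La$.

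It remains to check that $p(u)q(v)/q(uv)\ge\EE(\nu\mid T,\xi)$. The left side is the number of paths from $(\varnothing,w_j)$ to $(u,v)$ whose second coordinates are proper and end with $w_j$, divided by the number of admissible orders of $T$. Each order gives one such path, and different orders give different paths of concatenated words. A gap counted by $\nu$ arises by the birth of its right end. Going backwards, we may delete its left end instead, which gives the same concatenated word, and then follow the same path of words by deleting last letters of runs. So each order gives $\nu$ further paths.
\end{proof}

\subsection{Proof of Theorem \ref{harnack}}
We may assume that $\eps\le1/(2C_0^2)$. Frames of bounded size give finitely many values of $\kappa$, all positive. So if the theorem fails, there is a sequence of $\eps$-wide frames with $N\to\infty$ and $\kappa\to0$, each of which minimizes $\kappa$ among the $\eps$-wide frames of size at most $N$.

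\smallskip
\emph{Step 1: the longest run in $[h,h^*)$ has length $o(N)$.}
Otherwise, along a subsequence, there is a run of length at least $\eta N$. Let $l$ be its head, which is born before the rest of the run. If $i<l$, then Lemma \ref{hit} and \eqref{early} give $\gamma(\eta)\le\pi_{ij}(l)\le2$. Thus $Z(i,j)$ equals $f(i)Z(l,j)$ up to a bounded factor, where $f(i)=Z(i,l)/N$ for $i<l$ and $f(l)=1$. The same holds for the three other pairs, so $\kappa$ stays away from $0$. This is a contradiction.

\smallskip
\emph{Step 2: the two orders use different heads.}
Write $\pi=\pi_{ij}$ and $\pi'=\pi_{i'j'}$, and let $l$ range over $(h,h^*)$. By Lemma \ref{local}(1) and the Cauchy--Schwarz inequality,
\[
4N^2Z(i,j')Z(i',j)\ge\Bigl(\sum_l\sqrt{Z(i,l)Z(l,j)Z(i',l)Z(l,j')}\Bigr)^2.
\]
Hence $\sum_l\min(\pi(l),\pi'(l))\le C(\eps)\sqrt\kappa\to0$. Colour a head $l\in(h,h^*)$ red if $\pi(l)>\pi'(l)$, and blue otherwise.

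Fix $\La$, then a large $M$, and put $\tau=M/N$. Let $T\subset(i,j)$ and $T'\subset(i',j')$ be the sets born by time $\tau$ in two independent processes, and use the same $\xi$ for both. Primes will refer to $T'$. Call $(T,T',\xi)$ \emph{good} if (a)--(c) hold for both sets, $T$ contains no blue head, and $T'$ contains no red head. By Step 1, Lemma \ref{marked} and \eqref{early}, this has probability at least $1/2$ for large $N$. The constants below do not depend on $\La$, $M$ or $N$.

\smallskip
\emph{Step 3: the cost of a switch.}
For a good triple let $G=(l^-,l'^+)$, and put
\[
Y(T_<,T'_>)=\sum_{l\in G}Q_{ij'}(T_<\cup\{l\}\cup T'_>).
\]
Define $Y'(T'_<,T_>)$ symmetrically.

We claim that two different letters have mass at least $\gamma$ each under the measure $\pi_{l^-l'^+}$ on $G$. With probability at least $1/2$, the first $m=m(5)$ letters born in $G$ hit its second and fourth fifths. Between these hits there is a gap of length at least $|G|/(5m)$. The next letter falls into that gap with probability at least $1/(6m)$, and it then differs from the letter at the right end of the gap. The heads of the runs of these two letters lie in $G$ and have been born. So by \eqref{early}, for each $a\in A$ the letters other than $a$ have total mass at least $\gamma$. The claim follows.

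By (a) we have $\theta|G|\ge1/C_0$. Now \eqref{glue} and (c) give
\[
Y(T_<,T'_>)\ge\frac\gamma M\,\theta^{|T_<|+|T'_>|}\,W(T_<\cup T'_>)\,p(u)q(v').
\]
There is a head between $\xi-1/(C_0\tau)-\eta N$ and $\xi$, and in fact, as the runs have length $o(1/\tau)$, there is one in $[\xi-1/(C_0\tau),\xi]$. By (a), it forms with $l^-,l'^-,l^+,l'^+$ an $\eps$-wide frame of size at most $2C_0/\tau<N$. By minimality,
\[
W(T_<\cup T'_>)\,W(T'_<\cup T_>)\ge\kappa\,W(T)W(T').
\]
Combining these bounds with (b), we obtain
\begin{equation}\label{switch}
Y(T_<,T'_>)\,Y'(T'_<,T_>)\ge\gamma\,\kappa\,\La^2M^{-2}\,Q_{ij}(T)Q_{i'j'}(T').
\end{equation}

\smallskip
\emph{Step 4: summing over the switching point.}
Let $F(\xi)$ be the sum of $Y$ over the distinct pairs $(T_<,T'_>)$ that come from good triples with the given $\xi$, and define $F'(\xi)$ likewise. Put $\widehat Z(i,j)=e^{\tau(j-i-1)}Z(i,j)$. The two pairs in \eqref{switch} determine $(T,T')$, so by \eqref{Q}
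\[
F(\xi)F'(\xi)\ge\gamma\,\kappa\,\La^2M^{-2}\,\widehat Z(i,j)\widehat Z(i',j')\,\PP(\text{good}\mid\xi).
\]
Take square roots, integrate over $K$, and apply the Cauchy--Schwarz inequality:
\begin{equation}\label{lower}
\int_KF\int_KF'\ge\gamma\,\kappa\,\La^2M^{-2}|K|^2\,\widehat Z(i,j)\widehat Z(i',j').
\end{equation}

On the other hand, let $S=T_<\cup\{l\}\cup T'_>$ contribute to $F(\xi)$. Its rightmost red head is either $l$ or the head of the run of $l^-$, and so lies within $2C_0/\tau$ of $\xi$. Thus $S$ contributes only for $\xi$ in an interval of length $4C_0/\tau$. For each $\xi$ it contributes at most twice, since $l$ is a neighbour of $\xi$ in $S$. Therefore $\int_KF\le8C_0\tau^{-1}\widehat Z(i,j')$. The same argument with blue heads bounds $\int_KF'$, and so
\[
\int_KF\int_KF'\le64C_0^2\,N^2M^{-2}\,\kappa\,\widehat Z(i,j)\widehat Z(i',j').
\]
Since $|K|\ge\eps N/3$, comparison with \eqref{lower} gives $\La\le C/\eps$. But $\La$ was arbitrary. \qed

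\section{Harmonic functions on \texorpdfstring{$\Sub(t)$}{S(t)}}\label{sec-main}

For a component $t_j$, let $\partial t_j$ be the set of strictly positive indecomposable \emph{finite} harmonic functions $\psi$ on $\Sub(t_j)$ with $\psi(\varnothing)=1$. We say that $\psi$ \emph{begins with} $a$ if, almost surely, the words of its random path begin with $a$ from some level on. This is a tail event, so if $\psi$ begins with no letter, then the first letter almost surely changes infinitely often. We define ``$\psi$ \emph{ends with} $a$'' in the same way.

\begin{definition}
A \emph{growth model} is a triple $(t,x,\psi)$, where $t$ is a template with components $t_1,\dots,t_s$, the $x_j$ are positive numbers with sum $1$, and $\psi_j\in\partial t_j$. A finite atom is \emph{separating} if it is the only atom between $t_j$ and $t_{j+1}$ and there is a letter $a$ such that $\psi_j$ ends with $a$ and $\psi_{j+1}$ begins with $a$. The other finite atoms form the \emph{flange}. For $v=z_0v_1z_1\ldots v_sz_s\in I(t)$ we put
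\[
\varphi_{t,x,\psi}(v)=\prod_{j=1}^sx_j^{|v_j|}\psi_j(v_j),
\]
and we extend this function to $\Sub$ by \eqref{extension} with $I=I(t)$.
\end{definition}

\begin{theorem}\label{main}
Let $A$ be any finite alphabet.
\begin{enumerate}
\item For every growth model, $\varphi_{t,x,\psi}$ is an indecomposable harmonic function on $\Sub$ with support $\Sub(t)$. Every template occurs in some growth model.
\item Every indecomposable finite or semifinite harmonic function on $\Sub$ is proportional to $\varphi_{t,x,\psi}$ for exactly one growth model.
\item $\varphi_{t,x,\psi}(y)=+\infty$ if and only if $y\in\Sub(t\setminus i)$ for some atom $e_i$ of the flange. In particular, $\varphi_{t,x,\psi}$ is semifinite if and only if the flange is non-empty.
\end{enumerate}
\end{theorem}

The atom $A^*$ occurs only in the template $t=A^*$, which has no flange. So semifinite functions are built from proper subalphabets, and none is strictly positive on $\Sub$.

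\begin{example}
Let $A=\{+,-\}$ and $t\ne A^*$. Each component is $\{+\}^*$ or $\{-\}^*$, and $\partial t_j$ consists of the constant $1$. A finite atom is separating exactly when it stands between two infinite atoms of the same sign. We recover the parameters and the finiteness ideals of \cite[Theorem 5.5]{Zig}, from which our terminology is adapted.
\end{example}

\begin{example}\label{ex2}
Let $t=\{a,b\}^*[c]\{a,b\}^*$. By \cite{GO} and \cite[Section 4.2]{Zig}, the functions $\psi_1,\psi_2$ correspond to non-finitary oriented paintboxes. The empty paintbox gives $\psi(v)=1/(|v|+1)!$, which by symmetry begins and ends with no letter. So there is a semifinite function with
\[
\varphi(ucv)=\frac{x_1^{|u|}x_2^{|v|}}{(|u|+1)!\,(|v|+1)!}
\]
for non-empty $u,v$, and it is infinite on $\{a,b\}^*$. Now suppose instead that the first paintbox has an interval ending at $1$, and that the second has an interval of the same orientation starting at $0$. Then $[c]$ is separating and the function is finite. Thus $\Sub(t)$ carries strictly positive indecomposable functions of both kinds. By \cite[Corollary 4.6]{Saf} it is not a multiplicative graph.
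\end{example}

The proof of the theorem needs two more statements.

\begin{proposition}\label{finite}
Let $t=B_1^*\ldots B_k^*$ consist of one component. Then every strictly positive indecomposable harmonic function on $\Sub(t)$ is finite, and such functions exist.
\end{proposition}

\begin{proof}
The case $t=\{a\}^*$ is trivial. In all other cases every $B_i$ has at least two letters.

Let $\varphi$ be such a function. Choose $u=u_1\ldots u_k$ with $\varphi(u)<\infty$, where $u_i\in B_i^*$ ends with two different letters, and normalize so that $\varphi(u)=1$. By Theorem \ref{ext} and \eqref{ergodic}, applied to the ideal generated by $u$, there are words $w=w^{(N)}$ of length $N$ with $\dim(v,w)/\dim(u,w)\to\varphi(v)$ for all $v\ge u$ in $\Sub(t)$. Put $D(v)=\sum_{w_T=v}W(T)$. By \eqref{dim},
\[
D(v)\sim\varphi(v)N^{|v|-|u|}D(u).
\]

Choose $b_i\in B_i$ different from the first letter of $u_i$, and let
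\[
\hat u=u_1u_1\,u_2u_2\ldots u_ku_k,\qquad\tilde u=u_1b_1u_1\,u_2b_2u_2\ldots u_kb_ku_k.
\]
For $T$ with $w_T=\hat u$, let $G_i$ be the gap between the two copies of $u_i$, and let $n_i$ be its size. By \eqref{first}, $D(\tilde u)\le\sum_TW(T)\,n_1\cdots n_k$. Let $D_\eps$ be the part of $D(\hat u)$ that comes from sets with all $n_i\ge\eps N$. Then $N^{-k}D(\tilde u)\le\eps D(\hat u)+D_\eps$. As $\varphi(\tilde u)>0$, for a small fixed $\eps$ and all large $N$ we get
\begin{equation}\label{Deps}
D_\eps\ge\tfrac12\varphi(\tilde u)N^{|u|}D(u).
\end{equation}

Let $T$ contribute to $D_\eps$, with $W(T)>0$. The right end of $G_i$ is a head because $G_i$ is non-empty. The left end is a head because $u_i$ ends with two different letters. The gaps $G_i$ cut $T$ into pieces $T^0,\dots,T^k$. Start from the pair of sets $(T,\varnothing)$, and for $i=1,\dots,k$ move $T^i\cup\dots\cup T^k$ from the set that contains it to the other set. The last gap of the other set contains $G_i$. So by Theorem \ref{harnack} each move multiplies the product of the two weights by at least $\gamma(\eps)$. We arrive at
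\[
W(T)W(\varnothing)\le C(\eps,k)\,W(T^0\cup T^2\cup\cdots)\,W(T^1\cup T^3\cup\cdots).
\]
Both sets on the right spell $u$, and together they determine $T$. Hence $D_\eps D(\varnothing)\le C(\eps,k)D(u)^2$. By \eqref{Deps} and \eqref{dim}, the ratio $\dim w/\dim(u,w)$ is bounded. Now \eqref{fatou} gives $\varphi(\varnothing)<\infty$.

For existence, let $b_{i,1},b_{i,2},\dots$ run cyclically through $B_i$, and put
\[
w^{(N)}=\prod_{i=1}^k\prod_{d=1}^Nb_{i,d}^{\,2^{N-d}}.
\]
A subsequential limit $\psi$ of $\dim(\cdot,w^{(N)})/\dim w^{(N)}$ is harmonic on $\Sub(t)$. Apply Lemma \ref{hit} to finitely many of the long runs. It shows that, for each $v\in\Sub(t)$, the $m$-th vertex of a uniform path to $w^{(N)}$ lies above $v$ with probability tending to $1$ as $m\to\infty$, uniformly in large $N$. So the random path of $\psi$ almost surely passes above every vertex. Hence almost all indecomposable components of $\psi$ are strictly positive.
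\end{proof}

\begin{lemma}\label{longrun}
Suppose that $\psi\in\partial t_j$ begins with a letter, and let $r_N$ be the length of the first run of the $N$-th vertex of its random path. Then $\lim_{\eta\to0}\limsup_N\PP(r_N\le\eta N)=0$. The same holds for the last run if $\psi$ ends with a letter.
\end{lemma}

\begin{proof}
Given the $N$-th vertex, the path to it comes from a uniform admissible order. The first letter changes when position $1$ is born, unless that position is born first. By \eqref{early} and Lemma \ref{local}(2), the conditional probability that $1\in T_m$ is at most $2C(m)r_N/N$. Hence
\[
\PP(r_N\le\eta N)\le\PP(\text{the first letter changes after level }m)+2C(m)\eta,
\]
and the first term tends to $0$ as $m\to\infty$. For the last run, reverse all words.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Indecomposable functions on $\Sub$ with support $\Sub(t)$ are the same as strictly positive indecomposable functions on $\Sub(t)$. By Theorem \ref{ext} and Lemma \ref{embed}, these correspond to such functions on $I(t)$, and hence on $\Pi(t)$. Theorem \ref{product} and Proposition \ref{finite} now give parts 1) and 2).

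To prove 3), write $\varphi=\varphi_{t,x,\psi}$, and let $\mathbf w^{(N)}$ be the random path in $\Pi(t)$ defined by the function $\prod x_j^{|v_j|}\psi_j(v_j)$. Its coordinates follow independent random paths of the $\psi_j$, and each step is made in the $j$-th coordinate with probability $x_j$.

\smallskip
\emph{Infinite values.} The argument is a variant of Boyer's lemma \cite{Boy}. By harmonicity, if each of some distinct paths starts at a word $y'$ and meets $I(t)$ only at its last vertex, then $\varphi(y')$ is at least the sum of the values of $\varphi$ at their last vertices.

Let $e_i=[c]$ belong to the flange, and let $y\in\Sub(t\setminus i)$. Write the word of $\mathbf w^{(N)}$ as $u_Ncv_N$, where $c$ comes from $e_i$. Almost surely, $u_Ncv_N\in I(t)$ and $u_Nv_N\ge y$ for all large $N$. We will start the path at a vertex with these properties and number its levels from $0$. A given continuation up to level $N$ then has probability $\varphi(u_Ncv_N)/\varphi(u_0cv_0)$. By Lemma \ref{embed}, the word $u_Ncv_N$ determines the pair $(u_N,v_N)$.

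Suppose first that, almost surely, only finitely many steps append the first letter of $v_N$. Choose the starting vertex so that with probability $\delta>0$ there is no such step. A continuation without such steps gives the path
\[
u_0v_0,\ \ldots,\ u_Nv_N,\ u_Ncv_N,
\]
all of whose vertices but the last lie in $\Sub(t\setminus i)$. By Lemma \ref{join}(1) these paths are distinct. For each $N$ they contribute at least $\delta\varphi(u_0cv_0)$, so $\varphi(y)\ge\varphi(u_0v_0)=\infty$.

This argument and its mirror image cover the case in which $e_i$ lacks an infinite neighbour on some side, since the run of $u_N$ or $v_N$ next to $c$ on that side eventually never changes. They also cover the case in which $e_i$ stands between $t_j$ and $t_{j+1}$, the function $\psi_j$ ends with one letter, and $\psi_{j+1}$ begins with another.

Up to reversal, the only remaining case is that $e_i$ stands between $t_j$ and $t_{j+1}$, and $\psi_j$ ends with no letter. Then, with positive probability, two fixed letters $a\ne b$ of the atom $e_{i-1}$ are both appended infinitely often. Define $\sigma_N$ as in Lemma \ref{join}(2), with $\sigma_0=a$, and call a step \emph{resonant} if it appends $\sigma_N$. The letter $\sigma_N$ changes only at resonant steps. So if both $a$ and $b$ are appended infinitely often, there are infinitely many resonant steps. A continuation that ends with a resonant step gives the path
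\[
u_0av_0,\ \ldots,\ u_N\sigma_Nv_N=u_{N+1}v_{N+1},\ u_{N+1}cv_{N+1}.
\]
Again all vertices but the last lie in $\Sub(t\setminus i)$, and the paths are distinct by Lemma \ref{join}(2). Hence
\[
\varphi(y)\ge\varphi(u_0av_0)\ge\varphi(u_0cv_0)\cdot\EE(\text{number of resonant steps})=\infty.
\]

\smallskip
\emph{Finite values.} Let $y\in\Sub(t)$ lie in no $\Sub(t\setminus i)$ with $e_i$ in the flange. By Lemma \ref{longrun} and Fatou's lemma, we can choose $\eta>0$ and a realization of $\mathbf w^{(N)}$ that satisfies \eqref{ergodic} and has the following property for infinitely many $N$. Around each separating atom $[c]$, the word $w$ of $\mathbf w^{(N)}$ has the form $\ldots a^rc\,a^{r'}\ldots$ with $r,r'\ge\eta|w|$. We consider only such $N$.

A uniform path from $y$ to $w$ is given by a random set $T$ with $w_T=y$ and by uniform admissible orders in its gaps. By the choice of $y$, the set $T$ contains the positions of all atoms of the flange. By Lemma \ref{hit}, the heads of the runs $a^r$ and $a^{r'}$ are born within a bounded number of steps, with probability as close to $1$ as we wish. If $c$ is still absent after that, it lies in a gap of size at least $\eta|w|/2$ that reads $a\ldots ac$ and has the letter $a$ at its right end. The next split of this gap must be at $c$.

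So there is a level $m$, independent of $N$, at which the positions of all finite atoms are present with probability at least $1/2$. From that level on, the path is the image of a path in $\Pi(t)$. Therefore
\[
\dim(y,w)\le2\sum_{\mathbf v}\dim(y,v)\dim(\mathbf v,\mathbf w^{(N)})=O\bigl(\dim\mathbf w^{(N)}\bigr),
\]
where the sum is over the finitely many $\mathbf v\in\Pi(t)$ whose word $v$ has length $m$. By Lemma \ref{embed} and \eqref{ergodic}, the inequality \eqref{fatou} applies with $I=I(t)$ and $D_N=\dim\mathbf w^{(N)}$. It gives $\varphi(y)<\infty$.
\end{proof}

\end{document}
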